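\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\ve}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TV}{\operatorname{Tot.Var.}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}

\title{The Optimal Rate of Instability of the Godunov Scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a strictly hyperbolic $2\times2$ system, and data of arbitrarily small total variation, for which the Godunov approximation has total variation at least $c\sqrt n$ at every time step $n$. The example of Bressan, Jenssen and Baiti gives growth of order $\ln n$. The exponent $1/2$ is optimal: for every $2\times 2$ system, faster growth is impossible in time average while the numerical solution stays small. Our system also amplifies $L^1$ perturbations exponentially. Its flux can have any prescribed finite smoothness. With a $C^\infty$ flux we obtain every rate $o(\sqrt n)$.
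\end{abstract}

\section{Introduction}
Let
\begin{equation}\label{syst}
w_t+f(w)_x=0
\end{equation}
be a strictly hyperbolic system on the line. If the eigenvalues of $Df$ lie in $]0,1[$ and $\Delta t=\Delta x=1$, the Godunov scheme \cite{God} is the upwind recursion
\begin{equation}\label{scheme}
w^{n+1}_j=w^n_j-\big[f(w^n_j)-f(w^n_{j-1})\big].
\end{equation}
For data of small total variation, entropy solutions of \eqref{syst} obey uniform BV bounds and are stable in $L^1$ \cite{Glimm,BLY,BB}. So are viscous and semidiscrete approximations \cite{BB,Bi}. BV bounds for \eqref{scheme} are known when the shock curves are straight lines \cite{LT,BJ}.

In general the grid resonates with shocks of nearly rational speed, and discrete profiles acquire long oscillating tails \cite{Serre,LY,BBJ}. Bressan, Jenssen and Baiti \cite{BJB} turned this into an instability. For a triangular $2\times2$ system and each large $N$, they found a perturbed shock whose Godunov approximation has total variation at least $c\ln N$ after $N$ steps. They deduced a corresponding failure of $L^1$ stability. See \cite{BCS} for the role of this obstruction in error estimates. We know of no published example with faster growth for small data and speeds inside $]0,1[$.

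In the opposite direction, the weak BV estimates that come from entropy dissipation \cite{EGH,CMS} allow growth of order $\sqrt N$. We show that this is the true rate. Write $w=(u,v)$ and $f^0(w)=(u/2,v/4)$. Our fluxes satisfy
\begin{equation}\label{close}
\|Df(w)-Df^0\|\le 1/10\qquad\text{for all }w\in\R^2,
\end{equation}
so the characteristic speeds are real, uniformly separated, and bounded away from $0$ and $1$. Call a solution of \eqref{scheme} \emph{$\delta$-small} if $\TV\{w^0\}\le\delta$ and $|w^n_j|\le\delta$ for all $n\ge0$ and all $j$.

\begin{theorem}\label{main}
For every integer $r\ge2$ there is a flux $f\in C^r(\R^2;\R^2)$ satisfying \eqref{close} with the following property. For each $\delta>0$ there is $c>0$ such that:
\begin{itemize}
\item[(i)] There is a $\delta$-small solution with
\[\TV\{w^n\}\ge c\sqrt n\qquad\text{for all }n\ge0.\]
\item[(ii)] There is a $\delta$-small solution $w$, and for every large $N$ a $\delta$-small solution $\tilde w$, with
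\[\|w^0-\tilde w^0\|_{\ell^1}\le e^{-cN},\qquad \|w^N-\tilde w^N\|_{\ell^1}\ge cN.\]
\end{itemize}
\end{theorem}

\begin{theorem}\label{smooth}
Let $d_N\to0$. There is a $C^\infty$ flux satisfying \eqref{close}, and for each large $N$ a solution with $\TV\{w^N\}\ge d_N\sqrt N$, such that $\TV\{w^0\}+\sup_{n\le N,\,j}|w^n_j|\to0$ as $N\to\infty$.
\end{theorem}

\begin{theorem}\label{upper}
Let $f$ be any $C^4$ flux on $\R^2$ such that $Df(0)$ has distinct eigenvalues in $]0,1[$. There are $\delta_0,C>0$ such that every solution with $|w^n_j|\le\delta_0$ for $0\le n\le N$ satisfies
\[\frac1N\sum_{n=0}^{N-1}\TV\{w^n\}\le C\sqrt N\,\TV\{w^0\}.\]
\end{theorem}

Theorem \ref{upper} is a local form of the standard weak BV estimate. We include it to show that (i) is sharp. On a mesh $\Delta x=1/N$, part (i) gives total variation $c\,\Delta x^{-1/2}$ at time $1$. Part (ii) says that an $L^1$ perturbation of size $e^{-c/\Delta x}$ has an effect of order one. This is also the worst possible behavior, since one step of \eqref{scheme} is Lipschitz in $\ell^1$.

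Section \ref{idea} explains the mechanism. Section \ref{special} constructs a family of approximate discrete shocks, and Section \ref{exact} turns it into exact solutions of variable speed. The theorems are proved in Section \ref{tv}, and Section \ref{remarks} discusses their scope. An appendix collects estimates for the linear scheme.

\section{A shock whose speed is not determined}\label{idea}
This section is motivation only. Suppose a shock changes its speed by a fixed amount every $m$ steps. It leaves behind a wave of fixed amplitude and of wavelength about $m$. In a linear field, numerical viscosity needs about $m^2$ steps to erase this wave. Taking $m\approx\sqrt n$ at time $n$ should thus give variation $\sqrt n$. The difficulty is to change the speed without spending variation in the data. We combine three effects.

First, a shock in $u$ with speed $1/2+\ve$ excites an oscillation in $v$ which extends a distance $\ve^{-2}$ downstream. This is the resonance of \cite{Serre,BJB}. We feed it back into the first equation through a term $\beta v^2$. Its average pushes the profile across a state where the characteristic speed equals the shock speed. The discrete shock becomes undercompressive. (For undercompressive shocks produced by higher order schemes, see \cite{HL}.)

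Second, such a shock normally has a speed fixed by its right state, because the oscillation must have exactly the right amplitude. We generate the oscillation at several places in the profile. Their relative phases are very sensitive to the speed, and we tune the interference so that the amplitude is right, to high order, for a whole interval of speeds.

Third, position and speed are now two almost free variables. A tiny change of the flux makes them follow any prescribed map close to the free motion. Realizing prescribed dynamics by adjusting a nonlinearity is an idea familiar from parabolic equations \cite{Pol}. We prescribe a map with a horseshoe, whose orbits switch between two mean speeds at times of our choice.

\section{Special solutions}\label{special}
Most of the paper is devoted to the following statement. The theorems will follow by scaling.

\begin{proposition}\label{model}
Let $r\ge2$ and $\delta_*>0$. There is a flux $f$ such that $f-f^0$ is supported in $\{|w|\le3\}$, $\|f-f^0\|_{C^r}\le\delta_*$, and (i), (ii) of Theorem \ref{main} hold with $\delta=3$.
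\end{proposition}

We write $\nabla Y(\xi)=Y(\xi)-Y(\xi-1)$, also for sequences, and $K_c=I-c\nabla$. If $W^{n+1}=W^n-f(\nabla W^n)$, then $w=\nabla W$ solves \eqref{scheme}.

\subsection{The flux}
We fix, in this order, a small $\alpha>0$, a large integer $M$, and a large even integer $q$. Set
\[\ve=1/q,\qquad s=\ve^\alpha,\qquad \beta=s^{1/4},\qquad L=s^{-1/(4r)},\qquad \si_0=\tfrac12+\ve .\]
The shock speed will be $\si=\si_0+\mu$, where $\mu=\ve^2\nu=\ve^4\rho$ and $|\rho|\le1$.

Until Section \ref{initial}, constants may depend on $r,\alpha,M$ and on the order of a derivative, but not on $\ve$. The symbol $o(1)$ refers to $\ve\to0$. A quantity is \emph{moderate} if it is $O(\ve^{-m})$ with $m$ independent of $M$. It is \emph{negligible} if it is $O(\ve^{m(M)})$ with $m(M)\to\infty$ as $M\to\infty$. We apply these two words to derivatives of order at most $r+2$.

Let $\gamma=192\pi^2$, and choose smooth functions as follows.
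\begin{itemize}
\item $\Phi(\omega)=-\omega$ for $\omega\le1$, and $\Phi(\omega)=\gamma\omega$ for $\omega\ge2$.
\item $F_1(u)=s\Phi((u+1)/s)$ for $u\le-3/4$. On $[-3/4,\infty[$ it is independent of $\ve$ and $M$, positive for $u<0$, and equal to $-u$ for $u\ge-1/8$.
\item $F_2\ge0$ is independent of $\ve$ and has compact support in $]-1/2,-1/4[$. It is positive exactly on $M$ open intervals $I_1<\dots<I_M$ with disjoint closures.
\item $0\le H\le1$, with $H(u)=1$ for $u\le-7/8$ and $H(u)=0$ for $u\ge-13/16$.
\end{itemize}
Our preliminary flux is
\begin{equation}\label{flux}
f_1=\si_0u+F(u)+\beta H(u)v^2,\qquad f_2=\frac v4+G(u),\qquad F=\ve^2F_1+\frac{F_2}L .
\end{equation}
The function $G$, supported in $\bigcup I_i$, is chosen in Section \ref{second}. We take $\alpha\le1/(10r)$, so that $F\to0$ in $C^r_{loc}$.

Let $m_c(y)=e^{-\si y}-(1-c)-ce^{-y}$. The wave $e^{z(j-\si n)}$ solves $Y^{n+1}=K_{1/4}Y^n$ when $m_{1/4}(z)=0$. Put $z=4\pi i+x$ and take logarithms. The equation becomes
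\[(\si-\tfrac14)x=-4\pi i(\si-\tfrac12)-\tfrac3{32}x^2+O(x^3).\]
Hence there is a root $z(\si)$, analytic near $\si=1/2$, with
\begin{equation}\label{root}
\im z=4\pi-16\pi\ve+O(\ve^2),\qquad 2\re z=\gamma\ve^2+O(\ve^3).
\end{equation}
In particular, $e^{-z}$ and $e^{-\si z}$ are both $1+O(\ve)$.

\subsection{The first component}
Where $H\neq0$ we shall have $v=\ve\beta^{-1/2}\re\zeta$, with $\zeta$ a multiple of $e^{z\xi}$ and $\xi=j-\si n$. Then $f_1=\si u+\mathcal N(u,\zeta)$, where
\[\mathcal N(u,\zeta)=F_\si(u)+\ve^2H(u)(\re\zeta)^2,\qquad F_\si(u)=F(u)-\mu u.\]
We seek the potential of $u$ in terms of two real polynomials $P,h$ in $\zeta,\bar\zeta$, with coefficients depending on a real variable $p$ and on $\si$. We require that $P$ depend on $\zeta$ only through $|\zeta|^2$. Given $(p,\zeta)$, let $\zeta(x)=e^{zx}\zeta$, solve $p'=P(p,\zeta(x))$ with $p(0)=p$, and put $U(x)=\int_0^xp+h(p(x),\zeta(x))$. The error in the traveling wave equation is
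\[E(p,\zeta)=U(-\si)-U(0)+\si\nabla U(0)+\mathcal N(\nabla U(0),\zeta).\]

\begin{lemma}\label{formal}
One can choose $P,h$ so that the following hold for $-2\le p\le1$ and $|\zeta|\le2$.
\begin{itemize}
\item[(a)] $E$ and its derivatives in $p,\zeta,\si$ are negligible.
\item[(b)] For $p\le-1/2$,
\[P=8F_\si(p)+4\ve^2H(p)|\zeta|^2+O(\ve^3/s),\qquad h=O(\ve).\]
These estimates can be differentiated with respect to $p/s$, $\zeta$ and $\nu$.
\item[(c)] For $p>-13/16$ one has $h=0$ and $P=F_\si(p)Q(p,\si)$, where $Q=8+o(1)$ has bounded derivatives. For $p>-1/8$, $Q$ is independent of $p$. For $p\ge-4/5$, $E$ is independent of $\zeta$, and $E(0)=0$.
\item[(d)] For $p<-1+s$ one has $P=A_1|\zeta|^2-A_0(p-u^-)$. Here $u^-=-1/(1+\nu)$, $A_0=(8+o(1))\ve^2$ and $A_1=(4+o(1))\ve^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Replace $\mathcal N$ by $\theta\mathcal N$. We look for $P=\sum_{k=1}^M\theta^kP_k$ and $h=\sum_{k=1}^M\theta^kh_k$ such that $E=O(\theta^{M+1})$, and then set $\theta=1$. Consider the coefficient of $\theta^k$ in $E$. A term $g(p)|\zeta|^{2l}$ of $P_k$ enters it multiplied by
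\[\tfrac12(\si^2-\si)+O(\ve^2)=-\tfrac18+O(\ve^2).\]
A term $g(p)\zeta^l\bar\zeta^{l'}$ of $h_k$ enters it multiplied by
\[m_\si(lz+l'\bar z)=-4\pi i(l-l')\ve+O(\ve^2).\]
All other contributions come from $\mathcal N$ and from lower orders. If we allow only $l\ne l'$ in $h_k$, this determines $P_k,h_k$ recursively. They have degree at most $2k$, and their values at $p$ depend only on derivatives of $\mathcal N$ at $p$.

For $p\le-1/2$, rescale by
\[p=s\tilde p,\qquad h=s\tilde h,\qquad P=s\ve\tilde P,\qquad \mathcal N=\ve^2\widetilde{\mathcal N}.\]
Then $\widetilde{\mathcal N}$ is bounded in $C^\infty$ as a function of $(\tilde p,\zeta,\nu)$. At $x=-\si$ and $x=-1$, both $\tilde p(x)$ and $\zeta(x)$ differ by $O(\ve)$ from their values at $0$. Thus $E/(s\ve)$ is a smooth expression in $\tilde P$, $\tilde h$ and $(\theta\ve/s)\widetilde{\mathcal N}$, with bounds uniform in $\ve$. The two multipliers become $-\frac18+o(1)$ and $-4\pi i(l-l')+o(1)$, and have bounded inverses. Consequently $\tilde P_k,\tilde h_k=O((\ve/s)^k)$, and Taylor's formula gives $E/(s\ve)=O((\ve/s)^{M+1})$, with all derivatives. Computing $P_1$, we obtain (b), as well as (a) in this range.

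For $p>-13/16$ we have $\mathcal N=F_\si$, so $h_k=0$. Here $LF_\si$ is bounded in $C^\infty$. The same argument, without rescaling, gives $E=O(L^{-M-1})$ for $p\ge-4/5$. Every term in the Taylor expansion of $p(x)-p$ has a factor $P(p)$. By induction, $P_k$ is therefore $F_\si$ times a homogeneous polynomial of degree $k-1$ in $F_\si$ and its derivatives. This proves (c) and completes (a).

For $p<-1+s$ we have $\mathcal N=-(\ve^2+\mu)(p-u^-)+\ve^2(\re\zeta)^2$. The recursion then involves only linear combinations of $p-u^-$, $|\zeta|^2$, $\zeta^2$ and $\bar\zeta^2$. With (b), this gives (d).
\end{proof}

We now take
\[\zeta(\xi)=s^{1/2}e^{z\xi+i\varphi(\si)},\]
with a real phase $\varphi$ to be chosen. For $\xi\le0$ define $p(\xi)=u^-+A_1|\zeta|^2/(A_0+2\re z)$. This solves $p'=P$, and $p+1\le s/2$. Continue it to $\xi>0$ by the same equation. Note that $p$ does not depend on $\varphi$. Set
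\[\tau(p)=\int_{-5/8}^p\mathbf 1_{\{F_2=0\}}\frac{|u|}{8F_1(u)^2}\,du .\]

\begin{lemma}\label{profile}
If $\alpha$ is small enough, independently of $M$, then $p$ increases from $u^-$ to $0$. For $-3/4\le p\le-1/8$ its inverse $\xi(p,\si)$ satisfies
\begin{equation}\label{xi}
0<\xi=O(\ve^{-2}|\ln s|),\qquad |\zeta(\xi)|^2=O(s^{3/4}),\qquad \partial_\rho^k\xi=O(\ve^{-1})\quad(k\ge1).
\end{equation}
For $p,p'$ in this range, $d(\si)=\xi(p,\si)-\xi(p',\si)$ is $O(\ve^{-2})$, and
\begin{equation}\label{twist}
d(\si)-d(\si_0)=-\big(\tau(p)-\tau(p')\big)\rho+o(1)\qquad\text{in }C^\infty\text{ with respect to }\rho.
\end{equation}
\end{lemma}

\begin{proof}
Put $\omega=(p+1)/s$ and $y=\ve^2\xi$. On bounded $y$-intervals the equation converges to $\omega'=8\Phi(\omega)+4e^{\gamma y}$. The limit solution equals $4e^{\gamma y}/(8+\gamma)$ for $y\le0$. It is unbounded, and $\omega'>0$ because $\omega''=8\Phi'(\omega)\omega'+4\gamma e^{\gamma y}$. So our solution increases to $\omega=3$ in bounded time.

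From then on, Lemma \ref{formal}(b) gives $\omega'\ge7\gamma\omega$ while $p\le-3/4$ and $|\zeta|\le2$. Hence $p$ reaches $-3/4$ at some $y\le|\ln s|/(7\gamma)+O(1)$, and up to this point $|\zeta|^2=O(s^{3/4})$.

On this interval the equation for $dp/dy$ has a Lipschitz constant in $p$ depending only on $\Phi$ and $H$. Its derivatives of order $k$ are $O(s^{-k})$. Gronwall's lemma and induction give $\partial_\nu^kp=O(s^{-Ck})$, with $C$ independent of $k$ and $M$. The same bound, with a larger $C$, holds for $\ve^2\xi(-3/4,\si)$. Since $\partial_\rho=\ve^2\partial_\nu$, choosing $C\alpha\le1$ proves \eqref{xi} at $p=-3/4$.

On $[-3/4,-1/8]$ we have $d=\int_{p'}^p du/P$, where
\[P=\ve^2Q\,\Big(F_1+\ve^2\rho|u|+\frac{F_2}{L\ve^2}\Big)\ge c\ve^2 .\]
Therefore $\partial_\rho(1/P)$ converges boundedly to $-\mathbf 1_{\{F_2=0\}}|u|/(8F_1^2)$, and the higher $\rho$-derivatives are $O(\ve^2)$. This proves \eqref{twist} and the rest of \eqref{xi}. For $p>-1/8$ the equation is linear, and $p$ decays exponentially at rate $(8+o(1))\ve^2$.
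\end{proof}

Define
\[\bar U(\xi,\si)=-\int_\xi^\infty p+h(p(\xi),\zeta(\xi)),\qquad \bar u=\nabla\bar U .\]
We have $\bar u-p=O(\ve^2)$ where $p\le-1/2$, and $\bar u=\int_{\xi-1}^\xi p$ where $p\ge-3/4$.

\subsection{The second component}\label{second}
Fix $p_i\in I_i$ and write $\xi_i(\si)=\xi(p_i,\si)$.

\begin{lemma}\label{source}
There are a smooth $G$ with $\|G\|_{C^k}=O(s^{1/4}L^{k-1})$, a phase $\varphi(\si)$, and a function $\bar V(\xi,\si)$ with the following properties for $|\mu|\le\ve^{20}$.
\begin{itemize}
\item[(a)] $\bar v:=\nabla\bar V$ equals $\ve\beta^{-1/2}\re\zeta$ where $p\le-1/2$, and $\bar V=0$ where $p\ge-1/4$.
\item[(b)] $E_2:=\bar V(\xi-\si)-\bar V(\xi)+\bar v/4+G(\bar u)$ is supported where $-1/2\le p\le-1/4$. It is negligible with its derivatives.
\item[(c)] $\partial_\rho(\varphi+\xi_1\im z)=o(1)$.
\item[(d)] $\bar v=o(1)$, and $\sum_j|\nabla\bar v(\xi+j)|=o(1)$.
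\end{itemize}
\end{lemma}

\begin{proof}
\emph{One source.} Near $\xi_i$ use the variable $x=(\xi-\xi_i(\si))/L$. Then $dp/dx=(F_2+O(L\ve^2))Q$. Fix $x_0>0$ so small that $p\in I_i$ and $\partial_x\bar u\ge c$ for $|x|\le3x_0$. There $\bar u$ is bounded in $C^\infty$ as a function of $(x,\rho)$, and its $\rho$-derivatives are $O(L\ve^4)$.

Take a smooth $\kappa$, supported in $|x|\le x_0$, with integral $1$. Define a function $g_i$ supported in $I_i$ by
\[g_i(\bar u)=L^{-1}\kappa(x)e^{z(\si_0)Lx}\qquad\text{at }\si=\si_0.\]
Then $\|g_i\|_{C^k}=O(L^{k-1})$. The values of $x$ giving the same $\bar u$ at $\si$ and at $\si_0$ differ by $O(L\ve^4)$ in $C^\infty$. Hence, for general $\si$,
\[g_i(\bar u)=L^{-1}\kappa_i(x,\rho)e^{zLx},\qquad \kappa_i=\kappa+O(L^2\ve^4)\ \text{ in }C^\infty .\]
Expand $1/m_{1/4}(z+y)=\sum_{k\ge-1}a_ky^k$. The $a_k$ are smooth in $\si$, and $a_{-1}=-4+o(1)$. Put
\[V_i=e^{z(\xi-\xi_i)}\Big[a_{-1}\int_x^\infty\kappa_i-\sum_{k=0}^Ma_kL^{-k-1}\partial_x^k\kappa_i\Big].\]
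By Taylor's formula,
\[V_i(\xi-\si)-V_i(\xi)+\tfrac14\nabla V_i+g_i(\bar u)=O(L^{-M-1}),\]
and the left side vanishes for $|x|\ge3x_0$. To the right of this zone $V_i=0$. To its left,
\[\nabla V_i=J_i(\si)e^{z\xi},\qquad J_i=(1-e^{-z})\,a_{-1}\Big(\int\kappa_i\,dx\Big)e^{-z\xi_i}.\]

\emph{Interference.} Choose $\varphi=\arg J_1$, which gives (c). By \eqref{root}, \eqref{xi} and \eqref{twist}, the following limits hold in $C^\infty$ with respect to $\rho$:
\[\hat J_i:=\frac{J_i(\si)J_1(\si_0)}{J_i(\si_0)J_1(\si)}\longrightarrow e^{4\pi i(\tau(p_i)-\tau(p_1))\rho},\qquad \frac{|J_1(\si_0)|}{|J_1(\si)|}\longrightarrow1 .\]
The numbers $\tau(p_i)$ are distinct. So the Wronskian of the $\hat J_i$ at $\rho=0$ tends to a nonzero Vandermonde determinant. There are therefore bounded complex constants $\hat c_i$ such that
\[\frac{|J_1(\si_0)|}{|J_1(\si)|}-\sum_{i=1}^M\hat c_i\hat J_i\]
vanishes to order $M$ at $\rho=0$. Its derivatives of every order are bounded. Set
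\[c_i=\hat c_i\,\frac{\ve\beta^{-1/2}s^{1/2}J_1(\si_0)}{|J_1(\si_0)|\,J_i(\si_0)},\qquad \Delta(\si)=\ve\beta^{-1/2}s^{1/2}e^{i\varphi}-\sum_ic_iJ_i .\]
Then $\Delta$ and its derivatives are negligible for $|\rho|\le\ve^{16}$. Since $|J_i|\asymp\ve e^{-\xi_i\re z}$, \eqref{xi} gives
\[|c_i|\le C\beta^{-1/2}|\zeta(\xi_i)|=O(s^{1/4}).\]

Let $\psi$ be smooth, equal to $1$ on $]-\infty,-x_0]$ and to $0$ on $[0,\infty[$. Define
\[G=\re\sum_ic_ig_i,\qquad \bar V=\re\Big[\sum_ic_iV_i+\frac{\Delta\,e^{z\xi}}{1-e^{-z}}\,\psi\Big(\frac{\xi-\xi_1}L\Big)\Big].\]
This proves (a), (b) and the bound on $G$. Finally, $V_i=O(1)$. In the $i$-th source zone, which has length $O(L)$, we have $\nabla^2V_i=O(L^{-2})$. To its left we have $\nabla^2V_i=O(\ve^2)e^{(\xi-\xi_i)\re z}$. Summation gives (d).
\end{proof}

In particular $\|G\|_{C^r}=O(1/L)$. Write $\bar w=(\bar u,\bar v)$. By Lemma \ref{source}(a), the first residual is
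\begin{equation}\label{E1}
E_1:=\bar U(\xi-\si)-\bar U(\xi)+f_1(\bar w)=E(p(\xi),\zeta(\xi)).
\end{equation}
We record some consequences of the above formulas and of the proof of Lemma \ref{profile}. The derivatives of $\bar w$ and $\bar V$ are moderate, and $\partial_\si\bar w=O(\ve^{-6})$. The derivatives of $\bar U$ are bounded by a moderate multiple of $1+|\xi|$. The residual $E_1$ and its derivatives are negligible. Where $p>-1/8$, the bounds for $\bar U$ and $E_1$ carry an additional factor $|p|^{3/4}$, because $p$ is an exponential and $E(0)=0$.

\section{Construction of exact discrete solutions}\label{exact}
We work on the strip of points $y=(\xi,t)\in\R\times[-1,1]$, where $\si=\si_0+\ve^{20}t$. Let $e=(1,0)$. Motion at constant speed corresponds to the map $T_0(\xi,t)=(\xi-\si,t)$.

\subsection{The motion of the shock}
\begin{lemma}\label{map}
There is a smooth diffeomorphism $T$ of the strip, commuting with translation by $e$, such that $\|T-T_0\|_{C^{r+1}}\le\ve^M$ and the following holds for some integer $n_0$. To each set $\cA$ of nonnegative integers there corresponds an orbit $y_n=(-X_n,t_n)$, $n\in\Z$, with $|t_n|\le1/2$ and
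\begin{equation}\label{itin}
\big|X_n-\si_0n-\ve\,\#\{k\in\cA:\ kn_0<n\}\big|\le1 .
\end{equation}
For $\cA=\emptyset$ it is $y_n=(-\si_0n,0)$. If $\cA$ and $\cA'$ agree below $k$, then
\begin{equation}\label{past}
|y_n-y'_n|\le Ce^{-c(k-n)}\qquad(n\le0),
\end{equation}
with constants that may depend on $\ve$.
\end{lemma}

\begin{proof}
Put $X=-\xi$. On the cylinder $(\R/\ve\Z)\times[-1,1]$ consider the pendulum
\[\dot X=\ve^{20}t,\qquad \dot t=\eta\,\chi_0(t)\sin(2\pi qX).\]
Here $\eta>0$ is very small, and $\chi_0$ is a cutoff supported in $]-1,1[$ and equal to $1$ on $[-1/2,1/2]$. The time-one map has a saddle at the origin. The upper separatrix gives a homoclinic orbit that winds once around the cylinder.

Compose this map with a small diffeomorphism supported near one point of that orbit, which fixes the point and turns the tangent to the separatrix. The homoclinic orbit becomes transverse. Together with the saddle it forms a hyperbolic set, so nearby pseudo-orbits are shadowed by unique true orbits. Moreover, two such orbits that stay close up to a given time approach each other exponentially in the past \cite[\S\S6.5, 18.1]{KH}.

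For large $n_0$, apply this to the pseudo-orbit that follows the homoclinic loop during $[kn_0,(k+1)n_0[$ when $k\in\cA$, and otherwise rests at the saddle. Lift the map to the strip and compose it with $X\mapsto X+\si_0$. This translation commutes with the lift, since $\si_0\in\ve\Z$.
\end{proof}

\subsection{A weight function}
Let $\lambda=\ve^3$, $a=\si_0-\ve^2$ and $\bar a(y)=\partial_uf_1(\bar w(y))$.

\begin{lemma}\label{weight}
There is a positive Lipschitz function $Z(\xi)$ on every bounded interval, with $|Z'|\le CZ$, such that $Z\asymp e^{-2\lambda\xi}$ for $\xi\le0$, $Z\asymp|p(\xi,\si_0)|^{1/2}$ for $\xi\ge0$, and
\begin{equation}\label{super}
(1-\bar a)Z(\xi)+\bar aZ(\xi-1)\le(1-c\ve^5)\,Z(\xi-\si).
\end{equation}
\end{lemma}

\begin{proof}
Replacing $\si$ by $\si_0$ changes $\bar a$ by $O(\ve^{14})$, so we may take $\si=\si_0$. Let $\mathcal DZ$ denote the left side of \eqref{super} minus $Z(\xi-\si)$. For smooth $Z$,
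\[\mathcal DZ=(\si-\bar a)Z'+(\tfrac18+o(1))Z''+O(Z'''),\]
with derivatives evaluated near $\xi-\si$. We have $\si-\bar a=\ve^2$ for $\xi\le0$. Where $p\le-1/2$ we have $|\si-\bar a|\le C_1\ve^2/16$, with $C_1$ independent of $M$.

Take a smooth nondecreasing $\Theta$ with $\Theta=0$ on $]-\infty,-1]$ and $\Theta'=C_1$ on $[0,\infty[$. Define $Z_1$ by
\[Z_1'=-\lambda e^{-2\lambda\xi+\Theta(\ve^2\xi)},\qquad Z_1=\tfrac12e^{-2\lambda\xi}\ \text{ for }\xi\le-\ve^{-2}.\]
By \eqref{xi}, between $\xi=-\ve^{-2}$ and the point where $p=-1/2$, the function $Z_1$ changes by $O(\ve s^{-C})$. This is $o(1)$ after decreasing $\alpha$, again independently of $M$. Thus, where $p\le-1/2$, $Z_1$ is positive and
\[\mathcal DZ_1\le-c\ve^2|Z_1'|\le-c\ve^5Z_1 .\]
Cut $Z_1$ off to zero between $p=-5/8$ and $p=-9/16$, on the length scale $\ve^{-2}$. This adds an error $O(\ve^4)$ in that region.

Next let $Z_2=\min\{|p|,3/4\}^{1/2}$. If $p(\xi-\si)<-3/4$, then trivially $\mathcal DZ_2\le0$. Otherwise, differentiating \eqref{E1} gives
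\[(1-\bar a)p(\xi)+\bar ap(\xi-1)=p(\xi-\si)-E'(p)P(p).\]
The last term is a negligible multiple of $|p|$. Also $c\ve^2|p|\le\nabla p\le C|p|/L$. By strict concavity of the square root, $\mathcal DZ_2\le-c\ve^4Z_2$ in this case. The function $Z=Z_1+C_2Z_2$, with $C_2$ a large constant, has all the stated properties.
\end{proof}

\subsection{The scheme with a small correction}
Put $\xi_*=\xi(-5/8,\si_0)$ and $\vartheta(\xi)=\xi\im z(\si_0)+\varphi(\si_0)$. Define
\[\chi(\xi)=\chi_1(\ve(\xi-\xi_*))\,\chi_2(\sin\vartheta(\xi)).\]
Here $\chi_1,\chi_2$ are smooth with values in $[0,1]$. The first equals $1$ on $[-1,1]$ and is supported in $]-2,2[$. The second equals $1$ on $[3/4,1]$ and $0$ on $[-1,1/2]$.

Let $R=\ve^{-5/2}$. Let $\tilde f$ be the flux \eqref{flux} for $\xi\ge-R$, and
\begin{equation}\label{left}
\tilde f=(au-\ve^2+\beta v^2,\ v/4)\qquad\text{for }\xi<-R .
\end{equation}
The two formulas agree when $u\le-1+s$. We look for functions $U,V$ on the strip such that, with $w=(u,v)=(\nabla U,\nabla V)$,
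\begin{equation}\label{feq}
\begin{aligned}
U\circ T&=U-\tilde f_1(w)-\Lambda,\qquad \Lambda:=\chi\,[\,U-\tilde f_1(w)-\bar U\circ T\,],\\
V\circ T&=V-\tilde f_2(w).
\end{aligned}
\end{equation}
Thus $U$ is reset to $\bar U$ after each visit to $\{\chi=1\}$.

\begin{lemma}\label{fixed}
The system \eqref{feq} has a $C^r$ solution $U=\bar U+A$, $V=\bar V+B$ for which $|D^kA|/Z$, $e^{\lambda\xi}|D^kB|$ and $|D^k\Lambda|$ are uniformly negligible for $k\le r$.
\end{lemma}

\begin{proof}
The equations for $A,B$ take the form
\[A=\cL_1A+\cC_1B+S_1+\mathcal Q_1(A,B),\qquad B=\cL_2B+\cC_2A+S_2+\mathcal Q_2(A,B),\]
where
\begin{align*}
(\cL_1A)\circ T&=(1-\chi)(A-\bar a\nabla A),&(\cC_1B)\circ T&=-2(1-\chi)\beta H(\bar u)\bar v\,\nabla B,\\
(\cL_2B)\circ T&=B-\nabla B/4,&(\cC_2A)\circ T&=-G'(\bar u)\nabla A .
\end{align*}
The $\mathcal Q_i$ are the quadratic remainders. The sources $S_i$ come from $E_i$ and from $T-T_0$. We use the norms
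\[\|A\|=\sum_{k\le r}\ve^{mk}\sup\frac{|D^kA|}Z,\qquad \|B\|=\sum_{k\le r}\ve^{mk}\sup e^{\lambda\xi}|D^kB| .\]
By the bounds following \eqref{E1}, the $S_i$ are negligible in these norms.

Inequality \eqref{super} holds for the weight $Z$. Its analogue, with $1/4$ in place of $\bar a$, holds for $e^{-\lambda\xi}$. Also $DT^{-1}=I+O(\ve^{20})$. When $\cL_i$ is differentiated $k$ times, the terms of order $k$ in the unknown are therefore contracted by a factor $1-c\ve^5$. The terms of lower order have moderate coefficients. Choosing $m$ large, independently of $M$, we get $\|\cL_i\|\le1-\ve^6$. The norms of the $\cC_i$ are moderate.

We claim that
\begin{equation}\label{block}
\cC_2(I-\cL_1)^{-1}\cC_1=0 .
\end{equation}
Indeed, $\cC_1B$ is supported well to the left of $\xi_*-2/\ve$, while $\cC_2A$ depends only on values of $A$ well to the right of $\xi_*+2/\ve$. Expand the inverse in its Neumann series. Each term is a sum over chains of points whose $\xi$-coordinates change by $\si_0$ or $\si_0-1$, up to $O(\ve^{20})$. A chain that visits $\{\chi=1\}$ contributes zero.

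By \eqref{root}, the two kinds of steps change $\vartheta$, modulo $2\pi$, by $-4\pi\ve+O(\ve^2)$ and $12\pi\ve+O(\ve^2)$ respectively. In both cases this increment is at least $-16\pi\ve$ times the increment of $\xi$. So while a chain crosses $[\xi_*-1/\ve,\xi_*+1/\ve]$ from right to left, its phase increases by more than $2\pi$, in steps of size $O(\ve)$. It must visit $\{\chi=1\}$, which proves \eqref{block}.

By \eqref{block}, the linear system is solved by computing $\cC_2A=\cC_2(I-\cL_1)^{-1}S_1$, then $B$, then $A$. Its solution operator thus has moderate norm.

It remains to bound the remainders for negligible $A,B$. Near $\xi=-R$ the two formulas for $\tilde f$ agree, so no discontinuity arises. For $\xi<-R$, the only remainder is $-\beta(\nabla B)^2$ in the first equation, and $(e^{-\lambda\xi})^2\asymp Z$. For $\xi\ge-R$ and $p\le-1/8$, both weights are comparable to $1$. For $p>-1/8$, the remainder occurs only in the first equation, involves only $A$, and $Z^2\le CZ$. Hence, on a ball of negligible radius, the $\mathcal Q_i$ have Lipschitz constant bounded by a moderate multiple of the radius. The contraction principle gives $A,B$. Finally,
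\[\Lambda=\chi\,[\,A-f_1(w)+f_1(\bar w)-E_1+\bar U\circ T_0-\bar U\circ T\,]\]
is negligible in $C^r$.
\end{proof}

\subsection{Absorbing the correction into the flux}
\begin{lemma}\label{absorb}
There is a function $\hat\Lambda(u,v)$ with negligible $C^r$ norm, supported in $\{|u+5/8|\le C\ve,\ |v|\le1\}$, such that $\hat\Lambda(w(y))=\Lambda(y)$ for $\xi\ge-R$ and $|t|\le1/2$.
\end{lemma}

\begin{proof}
For $|\xi-\xi_*|\le4/\ve$ we have $\partial_\xi u\asymp\ve^2$ and $\partial_tu=O(\ve^{14})$. The level curves of $u$ are therefore graphs over $t$, along which $\xi$ varies by $O(\ve^{12})$. Let $\Omega$ be the union, for $|t|<1$, of the level curves through the points $(\xi,0)$ with
\[|\xi-\xi_*|<3/\ve,\qquad \sin\vartheta(\xi)>1/4 .\]
Then $\Omega$ contains $\operatorname{supp}\chi\,\times\,]-1,1[$, and $\sin\arg\zeta>1/5$ on $\Omega$.

Here $\bar u$ is a function of $(p,\si)$ with $\partial_p\bar u=1+o(1)$ and $\partial_\si\bar u=O(1)$. So along a level curve of $\bar u$ we have $dp/d\rho=O(\ve^4)$. By \eqref{xi}, \eqref{twist} and Lemma \ref{source}(c), along such a curve
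\[\frac d{d\rho}\arg\zeta=4\pi\tau(p_1)+o(1),\qquad \frac d{d\rho}\ln|\zeta|=o(1).\]
Note that $\tau(p_1)>0$, $|\zeta|\ge s^{1/2}$ and $\rho=\ve^{16}t$. Since $\bar v=\ve\beta^{-1/2}\re\zeta$ and $w-\bar w$ is negligible, we obtain $dv/dt\le-\ve^{18}$ on every level curve of $u$ in $\Omega$.

Thus $w$ maps $\Omega$ diffeomorphically onto an open set, and the inverse has moderate $C^r$ norm. Push $\chi_0(t)\Lambda$, which has compact support in $\Omega$, forward by this map and extend it by zero. This defines $\hat\Lambda$.

Finally, no point outside $\Omega$ with $\xi\ge-R$ and $|t|<1$ has the same value of $u$ as a point of $\Omega$. For $|\xi-\xi_*|\le4/\ve$ this follows from $\partial_\xi u>0$. Elsewhere it follows from the monotonicity of $p$, since $u-p=O(\ve^2)$ when $p\le-1/2$, and $u>-9/16$ when $p>-1/2$. At such points both sides of the required identity vanish.
\end{proof}

We now add $\hat\Lambda$ to $f_1$, and multiply $f-f^0$ by a fixed cutoff equal to $1$ for $|w|\le2$ and supported in $|w|\le3$. From here on $f$ denotes the resulting flux. As $\ve\to0$ we have $\|f-f^0\|_{C^r}\to0$.

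\subsection{The downstream region}
For an orbit from Lemma \ref{map}, put $w^n_j=w(y_n+je)$, and define $U^n_j,V^n_j$ likewise. The corresponding value of $\xi$ is $j-X_n$.

\begin{lemma}\label{down}
For $\xi=j-X_n<-R$ we have
\begin{equation}\label{tail}
|u^n_j+1|\le\ve^{15},\qquad |v^n_j|\le\delta_1(1+|\xi+R|)^{-1/2},
\end{equation}
with $\delta_1$ negligible. Consequently $|w^n_j|\le2$, and $w^n_j$ solves \eqref{scheme}.
\end{lemma}

\begin{proof}
Let $\iota^n_j$ be the indicator of $\{j-X_n<-R\}$. Near $\xi=-R$ the quantity $\zeta$ is smaller than any power of $\ve$. So $V$ and $u-u^-$ are negligible there, while $u^-+1=O(\ve^{18})$.

By \eqref{left}, $Y=\iota V$ solves $Y^{n+1}=K_{1/4}Y^n+S^n$, with a negligible source supported in $|\xi+R|\le2$. Lemma \ref{linear}(a) of the appendix gives the bound on $v$. Similarly, $Y=\iota(u+1)$ solves
\begin{equation}\label{ueq}
Y^{n+1}=K_aY^n-\beta\nabla\big(\iota^n(v^n)^2\big)+S^n,
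\end{equation}
with $S^n=O(\ve^{18})$ supported in the same set. Lemma \ref{linear}(b) gives $Y=O(\ve^{16})$.

In particular, for $\xi<-R$ the formula \eqref{left} agrees with $f$, and $\hat\Lambda(w)=0$. By \eqref{feq} and Lemma \ref{absorb}, $(U,V)^{n+1}=(U,V)^n-f(w^n)$ everywhere.
\end{proof}

\section{Estimates on the total variation}\label{tv}

\subsection{The initial data}\label{initial}
\begin{lemma}\label{init}
For small $\ve$, the solution with $\cA=\emptyset$ satisfies $\TV\{w^0\}\le2$.
\end{lemma}

\begin{proof}
On $\xi\ge-R-3$ the contribution of $A,B$ is negligible, because the sums of the two weights are moderate. The contribution of $\bar v$ is $o(1)$ by Lemma \ref{source}(d). The monotone part $\int_{\xi-1}^\xi p$ of $\bar u$ contributes at most $1$. The remaining part $\nabla h$ satisfies $\nabla^2h=O(\ve^3)$ and is nonzero at $O(R)$ sites, so it contributes $o(1)$.

For $\xi<-R$ we use the periodicity $w^{n+q}_{j+q\si_0}=w^n_j$, which also holds for $V$. Lemma \ref{linear}(c), applied to $\iota V$, shows that $\|\iota v^n\|_{\ell^1}$ is negligible for every $n$. Since now $u^-=-1$, all sources in \eqref{ueq} are negligible in $\ell^1$. A second application of Lemma \ref{linear}(c) shows that the variation of $\iota(u+1)$ is negligible.
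\end{proof}

We now fix $\ve$. From here on, constants may depend on it, but not on $\cA$.

\begin{lemma}\label{compare}
If $\cA$ and $\cA'$ agree below $k$, then $\|w^0-w'^0\|_{\ell^1}\le Ce^{-ck}$.
\end{lemma}

\begin{proof}
We have $V^{n+1}=K_{1/4}V^n-G(u^n)$. As a function on the strip, the source is $C^1$ and has bounded support. Duhamel's formula \eqref{duh} and \eqref{past} give
\[\|V^n-V'^n\|_{\ell^1}\le Ce^{-c(k-n)}\qquad(n\le0).\]
Next,
\begin{equation}\label{Ueq}
U^{n+1}=K_aU^n-\big[f_1(w^n)-au^n\big].
\end{equation}
The bracket equals $-\ve^2+\beta v^2$ for $\xi<-R$. For $\xi\ge-R-1$ and $|t|\le1/2$, its gradient on the strip is bounded by $CZ$, which is summable there. So the difference of the two sources has $\ell^1$ norm at most
\[C|y_n-y'_n|+C\|v^n-v'^n\|_{\ell^1}.\]
Duhamel's formula now gives $\|U^0-U'^0\|_{\ell^1}\le Ce^{-ck}$.
\end{proof}

It follows that the solution is $3$-small whenever $\min\cA$ is large enough.

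\subsection{Proof of Proposition \ref{model}}
For (ii), compare $\cA=\emptyset$ with $\cA'=\{k:\ kn_0\ge N/2\}$. The data are exponentially close by Lemma \ref{compare}. By \eqref{itin}, the two shocks are a distance at least $cN$ apart at time $N$. Between them, apart from a bounded number of sites, one solution has $u$ close to $-1$ and the other has $u$ close to $0$. This proves (ii).

For (i), take a large integer $\ell$ and let
\[\cA=\Z\cap\bigcup_{k\text{ odd},\ k\ge1}\big[\ell k^2,\ \ell(k+1)^2\big[\,.\]
The constants below do not depend on $\ell$. By \eqref{itin}, $X_n-an=x(n)+O(1)$ for $n\ge0$, where $x$ is continuous and piecewise linear. Its slopes alternate between $\ve^2$ and $\ve^2+\ve/n_0$, with corners at $n=n_0\ell k^2$.

By \eqref{tail}, the bracket in \eqref{Ueq} equals $-\ve^2\mathbf 1_{\{j<X_n\}}+D^n_j$, with $|D^n_j|\le C/(1+|j-X_n|)$. Hence
\begin{equation}\label{repr}
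U^N=K_a^NU^0+\ve^2\Psi-\sum_{n=0}^{N-1}K_a^{N-1-n}D^n,
\end{equation}
where
\[\Psi_j=\mathbb E\,\#\{0\le n<N:\ j-\mathsf S_{N-1-n}<X_n\}.\]
Here $\mathsf S_k$ is a random walk whose steps are $1$ with probability $a$ and $0$ otherwise. Doob's inequality gives $\mathbb E\max_{k\le N}|\mathsf S_k-ak|\le C\sqrt N$. Since the slopes of $x$ are bounded below,
\begin{equation}\label{Psi}
\Psi_j=N-x^{-1}(j-aN)+O(\sqrt N)\qquad\text{for }x(0)\le j-aN\le x(N).
\end{equation}

Let $\Delta_mY_j=Y_{j+m}-2Y_j+Y_{j-m}$. Then
\[\|\Delta_mU^N\|_{\ell^1}\le m^2\TV\{u^N\},\qquad \|\Delta_mK_a^NU^0\|_{\ell^1}\le3m^2 .\]
For large $N$, the function $x$ has at least $c\sqrt{N/\ell}$ corners in $[N/4,N/2]$. The corresponding corners of $j\mapsto x^{-1}(j-aN)$ lie in $[0,N]$. Each is at distance at least $4m$ from all other corners, for an integer $m\asymp\sqrt{\ell N}$. If $j$ is within $m/2$ of one of them, \eqref{Psi} gives
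\[|\Delta_m\Psi_j|\ge cm-C\sqrt N\ge cm/2,\]
provided $\ell$ is large enough.

Apply $\Delta_m$ to \eqref{repr} and sum absolute values over these $j$. The terms containing $D^n$ involve only sites with $|j|\le2N$, so they contribute at most $CN\ln N$. Dividing by $m^2$, we obtain
\[\TV\{u^N\}\ge c\sqrt{N/\ell}-3-C\ln N .\]
This proves (i) for large $N$. For the remaining $N$, decrease $c$ and note that $\TV\{u^N\}\ge1/2$ by \eqref{tail}. \qed

\subsection{Proof of Theorems \ref{main} and \ref{smooth}}
For $k\ge2$ let $w_k=(2^{-k},0)$ and $\delta_k=2^{-k}/20$. The balls of radius $4\delta_k$ about the points $w_k$ are disjoint. Take fluxes $f^{(k)}$ from Proposition \ref{model}, and set
\[f(w)=f^0(w)+\sum_{k\ge2}\delta_k\,\big(f^{(k)}-f^0\big)\Big(\frac{w-w_k}{\delta_k}\Big).\]
We choose $f^{(k)}$ so that the $k$-th term has $C^r$ norm at most $2^{-k}/100$. Then $f\in C^r$ and \eqref{close} holds. Since $f^0$ is linear, every $3$-small solution $w$ for $f^{(k)}$ yields a solution $w_k+\delta_kw$ for $f$. Taking $k$ large proves Theorem \ref{main}.

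For Theorem \ref{smooth}, use $r=k$ in the $k$-th term. This gives solutions with $\TV\{w^N\}\ge c_k\sqrt N$ for all $N$. Choose $N_k\uparrow\infty$ such that $d_N\le c_k/2$ for $N\ge N_k$.

Now mollify the $k$-th term and keep the same data. This does not increase its $C^k$ norm. As the mollification scale tends to zero, the solution converges uniformly for $n\le N_{k+1}$. The total variation is lower semicontinuous. So for a small enough scale, the solution stays in the $k$-th ball and satisfies $\TV\{w^N\}\ge c_k\sqrt N/2$ for all $N\le N_{k+1}$. The new series converges in $C^\infty$. For $N_k\le N<N_{k+1}$ we use the $k$-th solution. \qed

\subsection{Proof of Theorem \ref{upper}}
Near any state, a strictly hyperbolic $2\times2$ system with $C^4$ flux has a $C^2$ entropy $\eta$ with positive definite Hessian \cite{Lax}. It is obtained by solving a Goursat problem in Riemann coordinates. Let $\psi$ be the entropy flux, $\mathsf H=D^2\eta(0)$ and $\mathsf A=Df(0)$. Then $\mathsf A$ is symmetric for the scalar product defined by $\mathsf H$, and has eigenvalues in $]0,1[$. With $d=\nabla w^n_j$, Taylor's formula gives, for small $\delta_0$,
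\begin{equation}\label{cell}
\eta(w^{n+1}_j)-\eta(w^n_j)+\nabla\psi(w^n_j)
=-\tfrac12\langle\mathsf Hd,\mathsf Ad\rangle+\tfrac12\langle\mathsf H\mathsf Ad,\mathsf Ad\rangle+o(1)|d|^2\le-c|d|^2 .
\end{equation}
Here $o(1)$ refers to $\delta_0\to0$.

Fix $j_0$. Subtract an affine function from $\eta$, and the corresponding flux from $\psi$, so that $\eta$, $D\eta$ and $\psi$ vanish at $w^0_{j_0}$. This does not affect \eqref{cell}, and now $0\le\psi\le\eta\le C|w-w^0_{j_0}|^2$. Sum \eqref{cell} over $j_0+n<j\le j_0+2N$ and $0\le n<N$. The lateral boundary terms have a favorable sign, so
\[\sum_{n<N}\ \sum_{j_0+N<j\le j_0+2N}|\nabla w^n_j|^2\le CN\,\big(\TV\{w^0;[j_0,j_0+2N]\}\big)^2 .\]
Apply the Cauchy--Schwarz inequality to these $N^2$ terms, and sum over $j_0\in N\Z$. \qed

\section{Concluding remarks}\label{remarks}
\noindent\textbf{1.} For $r\ge4$ and small $\delta$, the solution in Theorem \ref{main}(i) has time-averaged total variation of exact order $\sqrt N$. The weak BV estimate is therefore sharp on a uniform one-dimensional grid, with small data and a strict CFL condition. A single datum produces this growth at all times.

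\medskip\noindent\textbf{2.} The results carry over to the Lax--Friedrichs scheme. If $W^n_j$ solves that scheme with flux $2f(w)-w$, then $w^n_j=W^n_{2j-n}$ solves \eqref{scheme}, and conversely on this sublattice.

\medskip\noindent\textbf{3.} We do not obtain the exact rate $c\sqrt n$ for a $C^\infty$ flux. The correction $\hat\Lambda$ depends on the past of a chaotic orbit, and our argument gives it only finitely many derivatives. Theorem \ref{smooth} does show that no bound $o(\sqrt n)$ holds for all $C^\infty$ fluxes. The upper bound in Theorem \ref{upper} is a time average and assumes a sup norm bound.

\medskip\noindent\textbf{4.} The construction uses a coupling in both directions and a field that is neither genuinely nonlinear nor linearly degenerate. It does not decide whether the rate $\ln n$ of \cite{BJB} is optimal for genuinely nonlinear or for triangular systems.

\section{Appendix}
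Let $c\in\{1/4,a\}$, and let $X_n$ have increments $\si_0+O(\ve^{20})$. Suppose that $Y^{n+1}=K_cY^n+S^n$ for $n\in\Z$, and that $|Y^n_j|\le Ce^{-\lambda'(j-X_n)}$, where $\lambda'$ is $\lambda$ or $2\lambda$. Since $\si_0-c\ge\ve^2\gg\lambda'$, each step strictly contracts this weight. Hence
\begin{equation}\label{duh}
Y^n=\sum_{k\ge0}K_c^kS^{n-1-k}\qquad\text{pointwise.}
\end{equation}

\begin{lemma}\label{linear}
Write $\xi=j-X_n$ and $\phi=(1+|\xi+R|)^{-1}$.
\begin{itemize}
\item[(a)] Let $c=1/4$. If $|S|\le\delta$ and $S$ is supported in $|\xi+R|\le2$, then $|\nabla Y|\le C\delta\phi^{1/2}$.
\item[(b)] Let $c=a$. If $S=S_1+\nabla S_2$, with $S_1$ as in (a) and $|S_2|\le\delta\phi$, then $|Y|\le C\delta\ve^{-2}$.
\item[(c)] If $Y^{n+q}_{j+q\si_0}=Y^n_j$ and $\nabla Y$ is bounded, then $\|\nabla Y^n\|_{\ell^1}\le\ve^{-C}\sup_k\|S^k\|_{\ell^1}$, with an absolute exponent $C$.
\end{itemize}
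\end{lemma}

\begin{proof}
The kernel $K_c^k(i)$ is the binomial distribution. Stirling's formula and the identity
\[\nabla K^k_c(i)=\frac{c(k+1)-i}{(k+1)c(1-c)}\,K_c^{k+1}(i)\]
give
\[K_c^k(i)+\sqrt{k+1}\,|\nabla K_c^k(i)|\le C\,\Gamma_k(i-ck),\qquad \Gamma_k(x)=\frac{e^{-c_0x^2/(k+1)}}{\sqrt{k+1}} .\]
Bounded shifts of $x$ affect only the constants. If $x_{k+1}-x_k\ge\varkappa$ with $0<\varkappa\le1$, then
\begin{equation}\label{green}
\sum_{k\ge0}\Gamma_k(x_k)\le C/\varkappa .
\end{equation}
To see this, let $k_0$ be the first index with $x_{k_0}\ge0$, so that $|x_k|\ge\varkappa(|k-k_0|-1)$. The terms with $|k-k_0|\le k_0/2$ form a Gaussian sum bounded by $C/\varkappa$. For the others $|k-k_0|\ge k/3$, and they are bounded by $C\sum(k+1)^{-1/2}e^{-c_1\varkappa^2k}\le C/\varkappa$.

For (a), \eqref{duh} gives $|\nabla Y|\le C\delta\sum_k(k+1)^{-1/2}\Gamma_k(x_k)$, where $x_0=\xi+R+O(1)$ and the increments of $x_k$ are close to $1/4$. The terms with $k\le|x_0|/2$ are exponentially small in $|x_0|$. For the others use \eqref{green}.

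For (b), the increments are at least $\ve^2/2$, so \eqref{green} handles $S_1$. For $S_2$ use
\[(k+1)^{-1/2}\phi\le(k+1)^{-3/2}+\phi^{3/2}.\]
The first term is summable in $k$, and $\sum_i\Gamma_k(i-ck)\le C$. For the second, apply \eqref{green} at each fixed distance from $\xi=-R$, and use that $\phi^{3/2}$ is summable in space.

For (c), let $\mathcal M$ be $K_c^q$ followed by the shift by $q\si_0$. Periodicity gives $\|(I-\mathcal M)Y^n\|_{\ell^1}\le q\sup_k\|S^k\|_{\ell^1}$. Write $I-\mathcal M=\Pi\nabla$, where $\Pi$ is a convolution with $O(q)$ bounded coefficients. The symbol
\[\widehat{\mathcal M}(\theta)=e^{iq\si_0\theta}(1-c+ce^{-i\theta})^q\]
satisfies, for $|\theta|\le\pi$,
\[|1-\widehat{\mathcal M}|\ge\max\big\{c_1\theta^2,\ q(\si_0-c)|\theta|-Cq^2\theta^2\big\}\ge c_2\ve^3|\theta| .\]
Thus $|\widehat\Pi|\ge c_3\ve^3$, and $1/\widehat\Pi$ has $C^1$ norm at most $\ve^{-C}$. Its Fourier coefficients are then summable, with a bound of the same form. Since $\nabla Y^n$ is bounded, $\nabla Y^n=\Pi^{-1}(I-\mathcal M)Y^n$, and (c) follows.
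\end{proof}

\end{document}
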